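\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dCat}{\mathbb{C}\mathrm{at}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ar}{\mathbf{Ar}}
\newcommand{\Coll}{\mathbb{C}\mathrm{oll}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tor}{\nrightarrow}
\newcommand{\sett}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\begin{document}

\title{The classification of double clubs on $\dCat$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}. We classify the double clubs on the pseudo double
category $\dCat$ of categories and profunctors. Up to Morita equivalence, they
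are the category objects among the cartesian monads on $\Set$ which preserve
reflexive coequalisers. Those of finite arity are the $\Sigma$-free
$\Cat$-operads. Every Stone space also occurs as an arity, and there are
further arities if and only if there is a measurable cardinal.

\section{Introduction}

A \emph{club}, in the sense of Kelly \cite{kelly}, is a monad $T$ whose values
can all be recovered from $T1$ by a process of labelling. Garner \cite{garner}
extended this notion to pseudo double categories, so that the labels may also
be elements of profunctors. His main result is that the monad $S$ for symmetric
strict monoidal categories is a \emph{double club} on $\dCat$; in \cite{poly}
he uses this to construct a pseudo-distributive law for polycategories. The
proof depends on $S1$ being a groupoid. Two other monads, for monoidal
categories and for categories with finite products, are left as an exercise.
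One would like to know which monads have this property.

Our purpose is to find all of them. Let $\mathcal C$ be the category of
cartesian monads on $\Set$ which preserve reflexive coequalisers, and cartesian
monad morphisms. A category object $G_1\rightrightarrows G_0$ in $\mathcal C$
gives a double monad on $\dCat$, which applies $G_0$ to objects and $G_1$ to
arrows and proarrows. Our main result, Corollary~\ref{main}, says that
\emph{each such monad is a double club, and each double club on $\dCat$ is
Morita equivalent, as a double monad, to one of them}. No finiteness or
accessibility is assumed. Morita equivalence, which disregards the splitting of
idempotents, cannot here be replaced by pointwise equivalence
(Example~\ref{kar}).

The classification attaches to each object of $T1$ an \emph{arity}: an
endofunctor of $\Set$ preserving finite limits and reflexive coequalisers. The
double clubs whose arities are the finite powers come from $\Sigma$-free
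$\Cat$-operads, and Garner's theorem is the case of the Barratt--Eccles operad.
Each of them, up to Morita equivalence, has a cartesian monad morphism to $S$,
and they include all double clubs with polynomial underlying functor. There are
other double clubs, with operations indexed by arbitrary Stone spaces, and
whether these exhaust the arities depends on the existence of measurable
cardinals. On the negative side, the monad for finite products is \emph{not} a
double club, so that half of the exercise in \cite{garner} is false.

Several ingredients are known. The extension of monads from $\Cat$ to
profunctors is studied in \cite{fghw,weber}, and the levelwise extension of a
cartesian monad on $\Set$ in \cite{cs}. Corner and Gurski \cite{cg} show that a
symmetric $\Cat$-operad induces a $2$-cartesian $2$-monad just when it is
$\Sigma$-free. We know of no earlier converse to Garner's theorem. Our proof of
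one rests on the familiar fact that monoidal functors preserve traces
\cite{ps}, and on a Cayley-style strictification like that of \cite{js}. The
argument about measurable cardinals is adapted from the work of Trnkov\'a
\cite{trnkova} and Blass \cite{blass} on exact endofunctors of $\Set$.

\textbf{Structure of the paper}. Section 2 recalls the definitions and restates
Garner's condition (hps) in terms of fibres. Section 3 constructs the standard
double clubs. Section 4 shows that the underlying homomorphism of any double
club is Morita equivalent to a standard one, and Section 5 does the same for
the whole monad. In Section 6 we study the arities and draw the consequences
described above.

\section{Double clubs on $\dCat$}

\subsection{Basic theory}

A profunctor $P\colon X\tor Y$ is a functor $X^\op\times Y\to\Set$, its
elements are \defn{proarrows}, and $P\otimes Q$ denotes composition in
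diagrammatic order. This differs from \cite{garner} only by exchanging the
words `source' and `target'. We write $\dCat_1$ for the category of profunctors
and cells, $X_0$ for the set of objects of $X$, and $|P|$ for the set of all
proarrows of $P$. Pullbacks in $\Cat$ and $\dCat_1$ are computed on objects and
(pro)arrows. A cell is \defn{locally bijective} if it is bijective on each set
$P(x,y)$.

Sets are regarded as discrete categories, so that profunctors between sets are
spans. We use the following notation:
\begin{itemize}
\item $\I_X$ is the hom profunctor, and $\top_{X,Y}$ the terminal profunctor;
\item $\sett M\colon 1\tor 1$ is the set $M$ viewed as a profunctor;
\item $P(u,v)$ is the restriction of $P$ along functors $u$ and $v$, and
$P^\circ\colon X_0\tor Y_0$ is its restriction to the sets of objects.
\end{itemize}
A \defn{setoid} is a category equivalent to a set.

A \defn{normal morphism} $T\colon\dCat\to\dCat$ is a lax double functor whose
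unit comparison is invertible; we identify $T\I_X$ with $\I_{TX}$. We write
$p\cdot q$ for the image of $p\otimes q$ under the comparison
$TP\otimes TQ\to T(P\otimes Q)$, and use the same notation for the actions of
arrows on proarrows. If these comparisons are invertible, $T$ is a
\defn{homomorphism}. Homomorphisms are $2$-functors on $\Cat$, and vertical
transformations are $2$-natural. Every lax double functor preserves
restrictions \cite[\S6]{shulman}:
\begin{equation}\label{restr}
T\big(P(u,v)\big)\cong TP(Tu,Tv).
\end{equation}
Since $P$ is a restriction of the hom profunctor of its collage, $TP$ is
determined by the action of $T$ on $\Cat$.

We now recall what we need from \cite[\S\S3, 4, 6]{garner}. Put $A=T1$. A
homomorphism $T$ has \defn{property (hps)} if, for all composable $P,Q$ and all
composable cells $B\to\I_A$ and $B'\to\I_A$, the canonical map
\begin{equation}\label{hps}
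(TP\times_{\I_A}B)\otimes(TQ\times_{\I_A}B')\longrightarrow
T(P\otimes Q)\times_{\I_A}(B\otimes B')
\end{equation}
is invertible. (The other half of Garner's condition always holds in $\dCat$,
since $\I$ preserves pullbacks.) In this case there is a pseudo double category
$\Coll(T)$ of collections. Its vertical category $\Coll(T)_0$ consists of the
homomorphisms $B$ with a cartesian vertical transformation $\beta\colon B\to T$.
Evaluation at $1$ is an equivalence $\Coll(T)_0\simeq\Cat/A$, and
$BX\cong B1\times_A TX$.

A \defn{double monad} $(T,\eta,\mu)$ is a monad made of a homomorphism and
vertical transformations. It is a \defn{double club} if it has (hps) and
$\Coll(T)$ is closed under the monoidal structure induced by $\eta$ and $\mu$.
We shall use two facts.
\begin{itemize}
\item If $T$ is a double club, then $\Coll(T)_0$ is monoidal, with unit $\eta$
and with $\mu\circ\beta\beta'$ as the tensor of $\beta$ and $\beta'$.
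\item If a double monad has (hps), and its monads on $\Cat$ and $\dCat_1$ are
clubs, then it is a double club. This applies when these two monads are
\defn{cartesian}, that is, preserve pullbacks and have cartesian unit and
multiplication.
\end{itemize}

\subsection{Morita equivalence}

A functor $u\colon X'\to X$ is \defn{Cauchy dense} if every object of $X$ is a
retract of one in its image, and a \defn{Morita equivalence} if it is also
fully faithful. The latter says that $\I_{X'}\to\I_X(u,u)$ and
$\I_X(1,u)\otimes\I_X(u,1)\to\I_X$ are invertible. So homomorphisms preserve
Morita equivalences, and for any Morita equivalence $u$ we have
\begin{equation}\label{morita}
P(1,u)\otimes Q(u,1)\cong P\otimes Q.
\end{equation}

\begin{Defn}
A vertical transformation is a \defn{Morita equivalence} if its component at
each category is one. Two double monads with (hps) are \defn{Morita equivalent}
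if they are joined by a zigzag of monad morphisms which are Morita
equivalences, passing through double monads with (hps).
\end{Defn}

\noindent Morita equivalences are closed under composition and whiskering. By
\eqref{restr} applied to collages, their components at profunctors are locally
bijective.

\subsection{Fibres}

Let $T$ be a normal morphism and $A=T1$. For $a\in A$, let $T_aX$ be the fibre
of $TX\to A$ over $a$. For $f\colon a\to b$ in $A$ and $P\colon X\tor Y$, let
$T_fP\colon T_aX\tor T_bY$ consist of the proarrows of $TP$ over $f$. We write
$T_aP$ when $f=\id_a$.

\begin{Prop}\label{fibrewise}
A normal morphism $T$ is a homomorphism with (hps) if and only if
\begin{equation}\label{fib}
T_fP\otimes T_gQ\longrightarrow T_{gf}(P\otimes Q)
\end{equation}
is invertible for all composable $f,g$ and all composable $P,Q$.
\end{Prop}
\begin{proof}
For $B=B'=\I_A$, the map \eqref{hps} is the comparison
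$TP\otimes TQ\to T(P\otimes Q)$. So $T$ is a homomorphism with (hps) just when
every map \eqref{hps} is invertible. The maps \eqref{fib} are the cases
$B=B'=\I_1$.

Conversely, suppose that these are invertible. Let $r,r'$ be composable
proarrows of $B,B'$ over $f,g$, and let $w\in T_{gf}(P\otimes Q)$. Then
$w=p\cdot q$ for some $p$ over $f$ and $q$ over $g$, and the element
$[w;r,r']=(p,r)\otimes(q,r')$ does not depend on the choice. To see that this
defines an inverse to \eqref{hps}, we need
$[w;r\cdot k,r']=[w;r,k\cdot r']$ for each arrow $k$ of the middle category.
Let $r,k,r'$ lie over $f,h,g$. Using \eqref{fib} twice, write
$w=p\cdot m\cdot q$ with $p,m,q$ over $f,h,g$, where $m$ is an arrow. The arrow
$(m,k)$ then gives the required equality.
\end{proof}

Suppose that $T$ is a homomorphism with (hps). Then each $T_a$ is a
homomorphism with $T_a1=1$, and $T_f\top=\top$ by \eqref{restr}. Let
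$\overline P$ be the quotient of $|P|$ by the two actions, so that
$\sett{\overline P}\cong\top_{1,X}\otimes P\otimes\top_{Y,1}$. By \eqref{fib},
the cell $P\to\sett{\overline P}$ induces a bijection
\begin{equation}\label{bar}
\overline{T_fP}\cong T_f\sett{\overline P}.
\end{equation}

\begin{Defn}\label{arityof}
The \defn{arity of $a\in A$} is the functor $\Phi_a\colon\Set\to\Set$ given by
$\Phi_aM=T_a\sett M$.
\end{Defn}

\noindent For $f\colon a\to b$, apply \eqref{fib} to $\sett M\otimes\I_1$ and
$\I_1\otimes\sett M$. We find that the actions of $f$ are bijections
$\Phi_aM\to T_f\sett M\leftarrow\Phi_bM$. So the equation
\[
m\cdot f=f\cdot\Phi_f(m)
\]
defines a natural \emph{isomorphism} $\Phi_f\colon\Phi_a\to\Phi_b$, which is
functorial in $f$.

If $\alpha\colon T\to T'$ is cartesian or is a Morita equivalence, then $a$ and
$\alpha_1(a)$ have isomorphic arities. In the second case every object of $T'1$
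is joined by an arrow to some $\alpha_1(a)$. Thus the arities which occur are,
up to isomorphism, invariant under Morita equivalence.

\begin{Prop}\label{products}
If $T$ is a double club, then $\eta$ and $\mu$ are cartesian, and each $T_a$
preserves binary products in $\Cat$ and in $\dCat_1$.
\end{Prop}
\begin{proof}
The unit $\eta$ and the tensor $\mu$ of $\id_T$ with itself lie in
$\Coll(T)_0$. For any $Y$, the projection $\pi\colon Y\times(-)\to\id$ is a
cartesian vertical transformation between homomorphisms. Hence $\Coll(T)_0$
contains $\eta\circ\pi$, and also its tensor with $\id_T$, which is
$\mu\circ T\eta\circ T\pi=T\pi$. The naturality square of $T\pi$ at $X\to1$
gives $T(Y\times X)\cong TY\times_ATX$. Finally, a product $P\times Q$ is a
restriction of the hom profunctor of the product of the collages, so the case
of $\dCat_1$ follows from \eqref{restr}.
\end{proof}

\section{Standard double clubs}

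\begin{Defn}
An \defn{arity} is a functor $\Set\to\Set$ which preserves finite limits and
reflexive coequalisers. It is \defn{finite} if it is isomorphic to $(-)^n$ for
some $n\in\mathbb N$. We write $\Ar$ for the groupoid of arities and natural
isomorphisms.
\end{Defn}

\noindent An arity $\Phi$ acts on categories and profunctors, by acting on their
sets of objects and (pro)arrows. This action is a homomorphism, because
$|P\otimes Q|$ is a reflexive coequaliser of maps between pullbacks of those
sets.

Given a small category $A$ and a functor $\Phi\colon A\to\Ar$, we define a
normal morphism $T^\Phi$ by the Grothendieck construction:
\begin{itemize}
\item \textbf{Objects} of $T^\Phi X$ are pairs $(a,x)$ with $x\in\Phi_a(X_0)$;
\item \textbf{Proarrows} $(a,x)\tor(b,y)$ of $T^\Phi P$ are pairs $(f,p)$, where
$f\colon a\to b$, and $p\in\Phi_b|P|$ has source $\Phi_f(x)$ and target $y$;
\item \textbf{Composition} is $(f,p)\cdot(g,q)=(gf,\Phi_g(p)\cdot q)$.
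\end{itemize}
Here $T^\Phi1=A$, and the arity of $a$ is $\Phi_a$.

\begin{Defn}
A \defn{standard double club} is a double monad with cartesian unit and
multiplication whose underlying homomorphism is isomorphic to some $T^\Phi$.
\end{Defn}

\begin{Prop}\label{standard}
Each $T^\Phi$ is a homomorphism with (hps), and each standard double club is a
double club.
\end{Prop}
\begin{proof}
For $f\colon a\to b$ and $g\colon b\to c$, the isomorphisms $\Phi_f$ and
$\Phi_g$ identify \eqref{fib} with
$\Phi_cP\otimes\Phi_cQ\to\Phi_c(P\otimes Q)$, which is invertible. So
Proposition~\ref{fibrewise} applies. The objects of $T^\Phi X$ and the
proarrows of $T^\Phi P$ form the sets $G_0(X_0)$ and $G_1|P|$, where
\begin{equation}\label{G}
G_0=\sum_{a\in A}\Phi_a\qquad\text{and}\qquad G_1=\sum_{f\colon a\to b}\Phi_b.
\end{equation}
Thus $T^\Phi$ preserves pullbacks in $\Cat$ and $\dCat_1$, and Garner's
criterion applies.
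\end{proof}

\begin{Prop}\label{catobj}
Up to isomorphism, to give a standard double club is to give a category object
in $\mathcal C$.
\end{Prop}
\begin{proof}
A functor $G\colon\Set\to\Set$ preserves pullbacks and reflexive coequalisers
just when its fibres over the elements of $G1$ are arities. A cartesian
transformation $G\to G'$ amounts to a function $G1\to G'1$ together with
isomorphisms between corresponding fibres. So \eqref{G} is a category object
among such functors and transformations. Every such object arises in this way:
$A$ is its value at $1$, and $\Phi_f$ is obtained from the source and target
maps on the fibre over $f$.

The functor $X_0\to X$ is bijective on objects, and the cells
$P\leftarrow P^\circ\to\sett{|P|}$ are bijective on proarrows. Hence a vertical
transformation between iterates of $T^\Phi$ is given by natural transformations
between the corresponding iterates of $G_0$ and of $G_1$. A pair of these
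defines a vertical transformation just when it commutes with source, target,
identities and composition, and this transformation is cartesian just when both
members of the pair are. Applying this to $\eta$ and $\mu$ gives the result.
\end{proof}

\begin{Ex}\label{operads}
A symmetric operad is \defn{$\Sigma$-free} if the actions of the symmetric
groups are free. The category of $\Sigma$-free operads in $\Set$ is equivalent
to that of finitary polynomial monads and cartesian monad morphisms (see
\cite{sz}). The latter is the full subcategory of $\mathcal C$ on the monads
whose fibres are finite arities. So the standard double clubs with finite
arities are precisely the monads
\[
T_{\mathcal O}X=\sum_n\mathcal O(n)\times_{\Sigma_n}X^n
\]
for $\Sigma$-free operads $\mathcal O$ in $\Cat$. The Barratt--Eccles operad
$E\Sigma$, in which $E\Sigma(n)$ is the chaotic category on $\Sigma_n$, gives
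$S$. We also obtain the monads for strict monoidal and braided strict monoidal
categories.
\end{Ex}

\section{The underlying homomorphism of a double club}

\subsection{Traces}

The \defn{trace} of $P\colon X\tor X$ is the set $\Tr P=\int^xP(x,x)$. In
particular, $\Tr\I_X$ is the set of endomorphisms in $X$ modulo the equivalence
relation generated by $rs\sim sr$. Traces let us control the objects of a fibre
$T_aX$.

\begin{Prop}\label{trace}
Let $F\colon\dCat\to\dCat$ be a homomorphism which preserves binary products
and has $F1=1$, and put $\Phi M=F\sett M$. Then:
\begin{enumerate}
\item $\Tr FP\cong\Phi(\Tr P)$, naturally in $P\colon X\tor X$;
\item $F(X_0)\to FX$ is Cauchy dense for every category $X$;
\item $FM$ is a setoid for every set $M$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Define $n\colon1\tor X^\op\times X$ and $e\colon X\times X^\op\tor1$ by
$n(u,x)=X(u,x)$ and $e(x,u)=X(x,u)$, and let $e'$ be $e$ with its variables
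exchanged. By the Yoneda lemma,
\[
(\I_X\times n)\otimes(e\times\I_X)\cong\I_X
\quad\text{and}\quad
n\otimes(\I_{X^\op}\times P)\otimes e'\cong\sett{\Tr P}.
\]
Applying $F$ to the first isomorphism gives
$\int^uFe(x',u)\times Fn(u,x)\cong FX(x',x)$, where $u$ ranges over $F(X^\op)$.
Applying $F$ to the second then gives, naturally in $P$,
\begin{align*}
\Phi(\Tr P)&\cong\int^{u,x,x'}Fn(u,x)\times FP(x,x')\times Fe(x',u)\\
&\cong\int^{x,x'}FP(x,x')\times FX(x',x)\cong\Tr FP.
\end{align*}

(2) Let $i\colon X_0\to X$ be the inclusion. The composition map
$c\colon\I_X(1,i)\otimes\I_X(i,1)\to\I_X$ is surjective, and hence so is
$\Tr c$. Surjections of sets split, so $\Tr Fc\cong\Phi(\Tr c)$ is surjective.
By \eqref{restr}, $Fc$ is the composition map for $Fi$. Thus for any $x\in FX$,
the class of $\id_x$ in $\Tr\I_{FX}$ contains an endomorphism which factors
through an object in the image of $Fi$.

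Call an endomorphism \emph{good} if some positive power of it factors through
such an object. Since $(rs)^{k+1}=r(sr)^ks$, the endomorphism $rs$ is good
whenever $sr$ is. So goodness depends only on the class in $\Tr\I_{FX}$.
Therefore $\id_x$ is good, which says that $x$ is a retract of an object in the
image of $Fi$.

(3) The diagonal of $M$ is fully faithful, so by \eqref{restr} the diagonal of
$FM$ is too. Thus $FM$ is a preorder. The map $\I_M\to\top_{M,M}$ induces a
bijection on traces, so by (1) the same holds for $\I_{FM}\to\top_{FM,FM}$.
These last two traces are the set of isomorphism classes and the set of
connected components of the preorder $FM$. So connected objects of $FM$ are
isomorphic.
\end{proof}

\subsection{Labels}

From now until Corollary~\ref{main}, $T$ is a double club, $A=T1$, and $\Phi$ is
as in Definition~\ref{arityof}. Proposition~\ref{trace} applies to each $T_a$.

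Let $T^\circ X$ have the objects of $T(X_0)$, with arrows taken from $TX$. More
generally, let $T^\circ P$ be the restriction of $TP$ to the objects of
$T(X_0)$ and $T(Y_0)$. Each functor $T^\circ_aX\to T_aX$ is a Morita
equivalence by Proposition~\ref{trace}(2). By \eqref{morita} and
Proposition~\ref{fibrewise}, $T^\circ$ is a homomorphism with (hps), and
$T^\circ\to T$ is a Morita equivalence.

\begin{Prop}\label{labels}
Each $\Phi_a$ is an arity. There is a vertical transformation
$\ell\colon T^\circ\to T^\Phi$ which is the identity at $1$, surjective on
objects and locally bijective.
\end{Prop}
\begin{proof}
Consider first a span $P\colon M\tor M'$ with legs $s,t$. Let $p\colon x\tor y$
be a proarrow of $TP$ over $f\colon a\to b$. Its image in $T_f\sett{|P|}$ has
the form $f\cdot\ell p$ for a unique $\ell p\in\Phi_b|P|$, which we call the
\defn{label} of $p$. Labels are natural with respect to cells between spans.
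The label of an object $x\in T_aM$ is $\ell x=\ell(\id_x)\in\Phi_aM$. By
\eqref{bar}, labels induce bijections
\begin{equation}\label{lab}
\overline{T_fP}\cong\Phi_b|P|\qquad\text{and}\qquad\pi_0T_aM\cong\Phi_aM.
\end{equation}

\textbf{Sources and targets}. The cell $P\to\top_{M,1}$ acts on proarrows by
$s$. It takes $p$ to the unique proarrow $x\tor b$ over $f$, namely
$\tau\cdot f$, where $\tau$ is the image of $\id_x$ under $\I_M\to\top_{M,1}$.
Hence $f\cdot\Phi_b(s)(\ell p)=\ell x\cdot f$. This and the dual argument give
\begin{equation}\label{st}
\Phi_b(s)(\ell p)=\Phi_f(\ell x)\qquad\text{and}\qquad\Phi_b(t)(\ell p)=\ell y.
\end{equation}
Now $T_fP$ is a profunctor between setoids. So a class in $\overline{T_fP}$ has
exactly one member in $T_fP(x,y)$ if its source and target lie in the
components of $x$ and $y$, and has none otherwise. By \eqref{lab}, $\ell$ is
therefore a bijection from $T_fP(x,y)$ to the set of elements of $\Phi_b|P|$
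which satisfy \eqref{st}.

\textbf{Composites}. Let $Q\colon M'\tor M''$ be another span, and let
$q\colon y\tor z$ lie over $g\colon b\to c$. The two projections of
$|P\otimes Q|=|P|\times_{M'}|Q|$ are given by the cells
$P\otimes Q\to\sett{|P|}\otimes\I_1$ and $P\otimes Q\to\I_1\otimes\sett{|Q|}$.
These take $p\cdot q$ to $f\cdot\ell p\cdot g$ and $f\cdot g\cdot\ell q$. Thus
\begin{equation}\label{comp}
\text{$\ell(p\cdot q)$ has projections $\Phi_g(\ell p)$ and $\ell q$.}
\end{equation}
Take $M=M''=1$ and $f=g=\id_a$. Then \eqref{fib} becomes a bijection
\[
\Phi_a|P|\times_{\Phi_aM'}\Phi_a|Q|\longrightarrow\Phi_a(|P|\times_{M'}|Q|),
\]
and by \eqref{comp} it is a section of the canonical comparison. So $\Phi_a$
preserves pullbacks. As $\Phi_a1=1$, it preserves finite limits, which is
enough to define $T^\Phi$ as a normal morphism.

\textbf{General profunctors}. For any $P$, the proarrows of $T^\circ P$ are
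those of $T(P^\circ)$ by \eqref{restr}, and so have labels in $\Phi_b|P|$. We
define $\ell\colon T^\circ\to T^\Phi$ by $x\mapsto(a,\ell x)$ and
$p\mapsto(f,\ell p)$. It preserves identities and composites, by \eqref{comp}
and by naturality for the cells $\I_{X_0}\to(\I_X)^\circ$ and
$P^\circ\otimes Q^\circ\to(P\otimes Q)^\circ$. We have shown that it is
surjective on objects and locally bijective.

\textbf{Reflexive coequalisers}. Taking $P=\I_X$ in \eqref{bar} shows that
$T_aX\to T_a\pi_0X$ is bijective on connected components. We have natural
Morita equivalences $T_aX\leftarrow T_a^\circ X\to\Phi_aX$, so
$\pi_0\Phi_aX\cong\Phi_a\pi_0X$ canonically.

Now let $\Gamma=(s,t\colon E\rightrightarrows V)$ be a reflexive graph with
coequaliser $C$. Let $X$ be the category with objects $V+E$ whose non-identity
arrows are $e\to se$ and $e\to te$ for $e\in E$; thus $\pi_0X=C$. There is a
map of graphs $X\to\Gamma$ which fixes $V$, sends the object $e$ to $se$, sends
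the arrow $e\to te$ to the edge $e$, and sends all other arrows to the
distinguished loops. Two elements of $\Phi_aV$ with the same image in $\Phi_aC$
are connected in $\Phi_aX$, and hence in $\Phi_a\Gamma$. Since
$\Phi_aV\to\Phi_aC$ is surjective, it is the coequaliser of $\Phi_a\Gamma$.
\end{proof}

\begin{Cor}\label{sets}
Let $M$ be a set, $f\colon a\to b$ an arrow of $A$, and $x\in T_aM$. There is
at most one arrow over $f$ from $x$ to any given $y\in T_bM$, and there is one
for some $y$. If $f$ is invertible, so is every arrow of $TM$ over it.
\end{Cor}
\begin{proof}
By \eqref{st} there is one such arrow if $\Phi_f(\ell x)=\ell y$, and none
otherwise.
\end{proof}

\section{The multiplication of a double club}

The monad structure of $T$ need not descend to $T^\Phi$, because $\mu_1$ may
send two objects with the same label to objects of $A$ which are merely
isomorphic. We deal with this by equipping each operation with a choice of its
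composites.

\begin{Prop}\label{H}
There is a double monad $H$, with a cartesian monad morphism $e\colon H\to T$,
such that $N=H1$ is a setoid and $e_1\colon N\to A$ is surjective on objects.
\end{Prop}
\begin{proof}
Let $\iota\colon A_0\to A$ be the inclusion. For $\beta\colon B\to T$ in
$\Coll(T)_0$, put $m_\beta=\mu_1\circ\beta_A\colon BA\to A$. Consider the
category $\mathcal M$ with:
\begin{itemize}
\item \textbf{Objects} $(B,\beta,\sigma,\gamma)$, where
$(B,\beta)\in\Coll(T)_0$, and $\sigma\colon B(A_0)\to A_0$ is a functor, and
$\gamma\colon m_\beta\circ B\iota\Rightarrow\iota\circ\sigma$ is a natural
isomorphism;
\item \textbf{Maps} the maps of $\Coll(T)_0$ which commute with $\sigma$ and
$\gamma$.
\end{itemize}
We have $m_\eta=\id_A$ and $m_{\mu\circ\beta\beta'}=m_\beta\circ Bm_{\beta'}$.
So the monoidal structure of $\Coll(T)_0$ lifts to $\mathcal M$. The unit
carries identities, and the tensor $BB'$ carries the functor
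$\sigma\circ B\sigma'$ and the isomorphism
\[
m_\beta\circ B(m_{\beta'}\circ B'\iota)
\overset{m_\beta B\gamma'}{\Longrightarrow}
m_\beta\circ B\iota\circ B\sigma'
\overset{\gamma B\sigma'}{\Longrightarrow}
\iota\circ\sigma\circ B\sigma'.
\]
This tensor is associative and unital because homomorphisms are $2$-functors,
and functorial because vertical transformations are $2$-natural. A terminal
object of a monoidal category is a monoid. It therefore suffices to find a
terminal object of $\mathcal M$ whose value at $1$ is as required.

Put $m=\mu_1\circ T\iota\colon T(A_0)\to A$. Since
$B(A_0)\cong B1\times_AT(A_0)$, to give $(\sigma,\gamma)$ is to give an
isomorphism $\gamma_{t,y}$ with domain $m(y)$ for each object $(t,y)$ of this
pullback, such that $\gamma_{t',y'}\circ m(k)=\gamma_{t,y}$ for each arrow
$(n,k)\colon(t,y)\to(t',y')$. Accordingly, let $N$ have:
\begin{itemize}
\item \textbf{Objects} $(a,\gamma)$, where $a\in A$, and $\gamma$ assigns to
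each $y\in T_a(A_0)$ an isomorphism $\gamma_y$ with domain $m(y)$, such that
$\gamma_{y'}\circ m(k)=\gamma_y$ for every $k\colon y\to y'$ in $T_a(A_0)$;
\item \textbf{Arrows} $(a,\gamma)\to(a',\gamma')$ the arrows $n\colon a\to a'$
such that $\gamma'_{y'}\circ m(k)=\gamma_y$ for every $k\colon y\to y'$ over $n$
in $T(A_0)$.
\end{itemize}
These arrows compose, since by \eqref{fib} an arrow over $n'n$ factors as one
over $n$ followed by one over $n'$. Let $H=N\times_AT(-)$, with the evident
$\gamma$. It is terminal in $\mathcal M$: the unique map into it is given at $1$
by $t\mapsto(\beta_1t,\gamma_{t,-})$.

To find an object of $N$ over $a$, choose an object $y_0$ in each component of
the setoid $T_a(A_0)$, and let $\gamma_y$ be the image under $m$ of the arrow
$y\to y_0$. Finally, let $u\colon1\to A_0$ be given by $\eta_1$, so that
$m\circ Tu=\id_A$. For an arrow $n$ of $N$ as above, taking $k=Tu(n)$ gives
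\[
n=(\gamma'_{Tu(a')})^{-1}\circ\gamma_{Tu(a)}.
\]
So $n$ is determined by its domain and codomain, and is invertible in $A$. The
arrows over $n^{-1}$ are invertible by Corollary~\ref{sets}, so $n^{-1}$ lies in
$N$. Thus $N$ is a setoid.
\end{proof}

\noindent The unit and multiplication of $H$ are maps in $\Coll(T)_0$, and hence
cartesian. By Corollary~\ref{sets}, for each set $M$ the category $HM$ is a
setoid and $HM\to N$ is an isofibration. Since $H$ preserves equivalences,
\begin{equation}\label{HH}
HHM\longrightarrow H(\pi_0HM)\quad\text{is an equivalence of setoids.}
\end{equation}

\begin{Prop}\label{rectify}
There are monad morphisms $T\xleftarrow{\,v\,}V\xrightarrow{\,p\,}U$ which are
Morita equivalences, where $V$ is a double monad with (hps) and $U$ is a
standard double club.
\end{Prop}
\begin{proof}
\textbf{The monad $V$}. Let $VX$ have the objects of $H(X_0)$, with arrows taken
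from $TX$ along $H(X_0)\to T(X_0)\to TX$, and define $VP$ from $TP$ in the same
way. The fibre of $VX$ over $(a,\gamma)$ is $T^\circ_aX$. So, as for $T^\circ$,
this is a homomorphism with (hps). The evident $v\colon V\to T$ is a Morita
equivalence, because $e_1$ is surjective on objects.

The functor $RM=(HM)_0$ is a monad on $\Set$, induced by $H$ and the adjunction
between sets and categories. We have $(VX)_0=R(X_0)$. Define the unit and
multiplication of $V$ on objects to be those of $R$. Since $e$ is a monad
morphism, $v$ commutes with them on objects. Since $v$ is locally bijective,
they extend uniquely to arrows and proarrows so as to commute with $v$. The
remaining axioms hold on objects because they hold for $R$, and on proarrows
because they hold for $T$.

\textbf{The homomorphism $U$}. The setoid $N_X=H(X_0)$ is a subcategory of $VX$
which contains all the objects and is natural in $X$. Let $UX$ be obtained by
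contracting it. Thus $(UX)_0=\pi_0N_X$, and $UP([x],[y])$ is $VP(x,y)$, where
different representatives are identified by the actions of $N_X$ and $N_Y$. The
quotient map $p\colon V\to U$ is surjective on objects and locally bijective.
So $U$ is a homomorphism and $p$ is a Morita equivalence.

Choose one object in each component of $N$. Let $A'$ be the full subcategory of
$V1$ on these objects, and $\Phi'$ the composite $A'\to A\to\Ar$. Let
$V'\subseteq V$ be the part over $A'$. Then $p\colon V'\to U$ is still surjective
on objects, because $N_X\to N$ is an isofibration. By Proposition~\ref{labels},
$\ell\colon V'\to T^{\Phi'}$ is also surjective on objects and locally
bijective. Both maps send to identities precisely the arrows over identities of
$A'$ which come from $T(X_0)$. Hence $U\cong T^{\Phi'}$.

\textbf{The monad $U$}. The unit of $U$ is $p\circ\eta^V$. The map
$pp\colon VV\to UU$ is locally bijective, and is surjective on objects because
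$R$ preserves surjections. So $p\circ\mu^V$ factors through $pp$, provided that
it sends to identities all those arrows which $pp$ sends to identities.

Let $z,z'$ be objects of $VVX$ with $pp(z)=pp(z')$. They are objects of
$H(RX_0)$, and their images in $H(\pi_0N_X)$ are isomorphic. By \eqref{HH},
their images in $HN_X=HH(X_0)$ are joined by an arrow $k$. The functor
$HN_X\to TN_X\to T(VX)$ takes $k$ to an arrow $\tilde k\colon z\to z'$ of $VVX$.
Now $Vp(\tilde k)$ is the image of $k$ in $H(\pi_0N_X)=N_{UX}$, so
$pp(\tilde k)$ is an identity. As $pp$ is faithful, $\tilde k$ is the only such
arrow $z\to z'$. Since $e$ is a monad morphism, $\mu^V(\tilde k)=\mu^H(k)$. This
lies in $N_X$, and so $p$ sends it to an identity, as required.

We thus obtain $\mu^U$. The monad axioms for $U$ follow from those for $V$,
since $ppp$ is surjective on objects and proarrows.

\textbf{Cartesianness}. Consider the naturality square of $\mu^U$ at $X\to1$ or
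at $P\to\I_1$. It is a pullback if it is one on objects, and also on the sets
of proarrows between any two given objects of its initial vertex. The latter
squares are isomorphic to squares for $\mu^T$, by local bijectivity of $p$,
$pp$, $v$ and $vv$. So they are pullbacks by Proposition~\ref{products}.

On objects, \eqref{HH} shows that the square is obtained by applying $\pi_0$ to
the naturality square of $\mu^H$ at $X_0\to1$. This is a pullback of setoids
along the isofibration $H(X_0)\to N$, and $\pi_0$ preserves such pullbacks. So
$\mu^U$ is cartesian. The same argument applies to $\eta^U$.
\end{proof}

\noindent Propositions \ref{standard}, \ref{catobj} and \ref{rectify} together
give our main result.

\begin{Cor}\label{main}
Each category object in $\mathcal C$ determines a double club on $\dCat$. Every
double club on $\dCat$ is Morita equivalent, as a double monad, to one of this
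form.
\end{Cor}

\begin{Ex}\label{kar}
Morita equivalence is needed here. Let $K$ be the idempotent completion, acting
on $\dCat$. It is a homomorphism by \eqref{morita}, and it preserves pullbacks,
coproducts and $1$. So $T=\sum_{n\geqslant0}K^n$ is a cartesian double monad. It
has (hps) by Proposition~\ref{fibrewise}, and is therefore a double club. We
have $T1=\mathbb N$, and every arity is the identity. A standard double club
joined to $T$ by a zigzag of pointwise equivalences would thus have value
equivalent to $\mathbb N\times X$ at $X$. But if $X$ is the monoid generated by
one idempotent, then $KX$ has non-isomorphic objects in the same component, so
$TX\not\simeq\mathbb N\times X$.
\end{Ex}

\section{The arities of double clubs}

For a Stone space $Z$, let $C(Z,M)$ be the set of locally constant functions
$Z\to M$. The functor $C(Z,-)$ is a filtered colimit of finite powers, and so is
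an arity.

\begin{Prop}\label{arities}\hfill
\begin{enumerate}
\item The finitary arities are the functors $C(Z,-)$, and isomorphisms between
them correspond to homeomorphisms.
\item Every arity is finitary if and only if there is no measurable cardinal.
\item An arity which preserves all products is finite.
\item Every accessible arity occurs in some double club.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) A finitary functor is determined by its restriction to finite sets. A left
exact functor from finite sets to $\Set$ is a filtered colimit of
representables, that is, a profinite set. Profinite sets are the same as Stone
spaces.

(2) Let $\Phi$ be an arity. We first show that
\begin{equation}\label{bounded}
\Phi\mathbb N=\bigcup_n\Phi\{0,\dots,n\}.
\end{equation}
The reflexive, symmetric graph $\Gamma=\{(i,j):|i-j|\leqslant1\}$ on $\mathbb N$
is connected, and so $\Phi\Gamma$ is connected. As $\Phi$ preserves pullbacks,
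any neighbour of an element of $\Phi\{0,\dots,n\}$ lies in
$\Phi\{0,\dots,n+1\}$. Starting from the element of $\Phi\{0\}$, we obtain
\eqref{bounded}.

Suppose that $\Phi$ is not finitary. Since it preserves monomorphisms, there is
some $x\in\Phi M$ which lies in $\Phi E$ for no finite $E\subseteq M$. Now
$\Phi2$ is a Boolean algebra, and $h(E)=\Phi(\chi_E)(x)$ defines a Boolean
homomorphism on the subsets of $M$, with $h(E)=1$ just when $x\in\Phi E$. So the
$h(E)$ with $E$ finite generate a proper ideal. Choose an ultrafilter of $\Phi2$
disjoint from this ideal. Its inverse image $\mathcal U$ is a non-principal
ultrafilter on $M$. For any $g\colon M\to\mathbb N$, applying \eqref{bounded} to
$\Phi g(x)$ shows that $g$ is bounded on a member of $\mathcal U$. Thus
$\mathcal U$ is countably complete, and there is a measurable cardinal.

Conversely, let $\mathcal U$ be a countably complete non-principal ultrafilter
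on a set $J$. The ultrapower $M\mapsto M^J/\mathcal U$ preserves finite limits
and surjections. It preserves reflexive coequalisers, since any $J$-indexed
family of zigzags has constant shape on a member of $\mathcal U$. It is not
finitary, as the class of $\id_J$ shows.

(3) Such an arity preserves all limits, so by the special adjoint functor
theorem it is $(-)^E$ for some set $E$. By \eqref{bounded} every function
$E\to\mathbb N$ is bounded, and so $E$ is finite.

(4) The free monad $\Phi^*$ on an accessible arity $\Phi$ is the colimit of a
chain with $\Phi^{(0)}=\id$ and $\Phi^{(\lambda+1)}=\id+\Phi\Phi^{(\lambda)}$,
where colimits are taken at limit stages. By induction, each
$\Phi^{(\lambda)}$ preserves pullbacks and reflexive coequalisers, and hence so
does $\Phi^*$. The unit and the map $j\colon\Phi\Phi^*\to\Phi^*$ are coproduct
inclusions, and so cartesian. The multiplication is the colimit of maps
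$\mu^{(\lambda)}\colon\Phi^{(\lambda)}\Phi^*\to\Phi^*$, with
$\mu^{(\lambda+1)}=[\id,j\circ\Phi\mu^{(\lambda)}]$, and these are cartesian by
induction. So $\Phi^*$ is an object of $\mathcal C$, and $j\circ\Phi\eta$
exhibits $\Phi$ as one of its fibres. Now apply Corollary~\ref{main} to the
discrete category object on $\Phi^*$.
\end{proof}

\noindent Thus, in the absence of measurable cardinals, a standard double club
assigns a Stone space $Z_a$ to each object of $T1$ and a homeomorphism to each
arrow. An object of $TX$ is then an object $a$ together with a locally constant
labelling of $Z_a$ by objects of $X$. We can now identify the place of $S$
among all double clubs.

\begin{Cor}\label{finite}
For a double club $T$ on $\dCat$, the following are equivalent:
\begin{enumerate}
\item All the arities of $T$ are finite;
\item $T$ is Morita equivalent to $T_{\mathcal O}$ for a $\Sigma$-free
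$\Cat$-operad $\mathcal O$;
\item $T$ is Morita equivalent to a double club which has a cartesian monad
morphism to $S$.
\end{enumerate}
They hold whenever $T$ preserves wide pullbacks in $\Cat$, and in particular
when it is polynomial. There are double clubs for which they fail.
\end{Cor}
\begin{proof}
We use the invariance of arities noted after Definition~\ref{arityof}. It gives
(3)$\Rightarrow$(1) at once, and (1)$\Rightarrow$(2) by Corollary~\ref{main} and
Example~\ref{operads}. For (2)$\Rightarrow$(3), the projections of the operad
$\mathcal O\times E\Sigma$ induce cartesian monad morphisms
\[
T_{\mathcal O}\longleftarrow T_{\mathcal O\times E\Sigma}\longrightarrow S.
\]
The first is a pointwise equivalence, since it is the quotient of equivariant
equivalences by free actions.

If $T$ preserves wide pullbacks, then each $T_a$ preserves all products of
categories. By \eqref{restr} applied to collages, so does $\Phi_a$ for products
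of sets, and Proposition~\ref{arities}(3) applies. For the last claim, apply
Proposition~\ref{arities}(4) to $C(Z,-)$ with $Z$ the Cantor space.
\end{proof}

\begin{Cor}
The $2$-monad for categories with finite products does not extend to a double
club on $\dCat$.
\end{Cor}
\begin{proof}
Let $T$ be a homomorphism extending it. The objects of $T1$ are the natural
numbers, and \eqref{restr} applied to the collage of $\sett M$ gives
$T_n\sett M=M^n$. There is an arrow $1\to0$ in $T1$. If $T$ had (hps), this arrow
would induce a bijection $M^1\cong M^0$ for every set $M$.
\end{proof}

\end{document}
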